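\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Infinitely many Luttinger inequivalent Lefschetz pencils]
{Infinitely many Lefschetz pencils inequivalent under fibered Luttinger surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each $S^2$-bundle over a surface of genus $h\geq 2$ admits infinitely many symplectic Lefschetz pencils of genus $g=2h$, with the same fiber class and only irreducible fibers, no two of which are related by fibered Luttinger surgeries. Earlier obstructions to such surgeries distinguished finitely many pencils, and required different fiber classes or reducible fibers. It follows that the boundary multitwist has infinitely many positive factorizations with the same characteristic numbers which are inequivalent under Hurwitz moves and untwisted partial conjugations by Dehn twists. If surgeries along Klein bottles are allowed too, there are still at least $2^{g^2/2}/(2g+4)!$ classes. This answers, in every even genus $g\geq 4$, a question of Baykur on the uniqueness of the smallest Lefschetz fibrations on ruled surfaces.
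\end{abstract}

\maketitle

\section{Introduction}

By Donaldson's theorem \cite{Donaldson}, every symplectic $4$-manifold can be described by a Lefschetz pencil. A classification along these lines calls for a set of moves relating different pencils, and Auroux \cite{Auroux} proposed a natural candidate. In a \emph{fibered Luttinger surgery} one takes a Lagrangian torus swept out by a simple closed curve $\alpha$ in the fiber as it travels over a loop in the base, and performs Luttinger surgery in the direction of $\alpha$. The result is a new pencil with the same characteristic numbers \cite{ADK}. Auroux asked whether all pencils with the same characteristic numbers are related in this way.

Baykur \cite{B1} showed that they are not: for any $N$, a blow-up of any symplectic $4$-manifold that is not rational or ruled carries $N$ pencils of the same genus which are pairwise inequivalent under these surgeries. His pencils are told apart by the intersection numbers of their fibers with exceptional classes, so the obstruction is a property of the manifold and the fiber class, and it takes finitely many values \cite[Remark~3.4]{B1}. His later examples on blow-ups of rational and ruled surfaces \cite{B2} are told apart by their numbers of reducible fibers. Two questions remain:

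\smallskip
\indent\textit{Do fibered Luttinger surgeries relate all pencils with irreducible fibers, once the symplectic $4$-manifold and the fiber class are fixed?}

\indent\textit{If not, is the number of equivalence classes at least finite?}
\smallskip

\noindent We answer both in the negative.

\begin{thmA}
Let $X$ be either of the two oriented $S^2$-bundles over a closed oriented surface of genus $h\geq 2$. There is an integral symplectic form $\omega$ on $X$, and there are infinitely many symplectic Lefschetz pencils on $(X,\omega)$, no two of which are related by a sequence of isomorphisms and fibered Luttinger surgeries. All of them have genus $2h$, four base points, fiber class Poincar\'e dual to $[\omega]$, and only nonseparating vanishing cycles. The Lefschetz fibrations they induce on $X\#4\CPb$ are pairwise inequivalent in the same sense.
\end{thmA}

Even for isomorphism alone, infinite families are recent. Park and Yun \cite{PY} used monodromy groups to distinguish pairs of Lefschetz fibrations on knot surgered elliptic surfaces. The first infinite families on a fixed $4$-manifold were found by Lee and Serv\'an \cite{LS}, in connection with \cite[Problem~4.98]{K3}. Their pencils are the closest relatives of ours. They have the same genus and total spaces, they have reducible fibers, and they are obtained by conjugating one half of the Matsumoto--Cadavid--Korkmaz relation \cite{Matsumoto,Cadavid,Korkmaz}. Whether they are related by fibered Luttinger surgeries is left open in \cite{LS}. So is Baykur's question \cite[Remark~3.5]{B1} whether the genus $2h$ fibration on $\Sigma_h\times S^2\#4\CPb$ is unique up to isomorphisms and fibered Luttinger surgeries. Theorem~A answers the latter question for every $h\geq 2$. For the companion problem on Luttinger surgeries between symplectic manifolds, with no pencils involved, see \cite{Iida,DHN}.

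In terms of monodromy, a fibered Luttinger surgery conjugates a subword of a positive factorization by the Dehn twist along a curve $\alpha$ which the subword preserves. Following \cite{B1}, such a partial conjugation is called \emph{untwisted} if the subword preserves the orientation of $\alpha$. Otherwise it is \emph{twisted}, and corresponds to a surgery along a Lagrangian Klein bottle \cite{Shev}. Let $\Gamma_g^m$ be the mapping class group of a genus $g$ surface with $m$ boundary components. Theorem~B of \cite{B1} gives any finite number of inequivalent factorizations, in a genus which grows with that number. We obtain infinitely many, already in genus $4$.

\begin{thmB}
Let $g\geq 4$ be even and $0\leq m\leq 4$. The boundary multitwist in $\Gamma_g^m$ (the identity, if $m=0$) has infinitely many factorizations into $2g+4$ positive Dehn twists along nonseparating curves, all with the same total space, which are pairwise inequivalent under Hurwitz moves, global conjugations and untwisted partial conjugations by Dehn twists.
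\end{thmB}

The argument of \cite{B1} does not apply to twisted partial conjugations, and \cite[Remark~4.1]{B1} raises the problem of including them. Our invariant has a mod $2$ reduction which survives these moves too.

\begin{thmC}
Let $(X,\omega)$ be as in Theorem~A and $g=2h$. The symplectic pencils on $(X,\omega)$ with the genus, fiber class and type of vanishing cycles listed there fall into at least
\[
\max\left\{\Big\lfloor \frac h2\Big\rfloor+1,\ \frac{2^{g^2/2}}{(2g+4)!}\right\}
\]
classes under isomorphisms and all partial conjugations by Dehn twists, twisted or untwisted. At least $\lfloor h/2\rfloor$ of these classes contain holomorphic pencils.
\end{thmC}

We do not settle the case of partial conjugations by arbitrary mapping classes, which is the most general form of \cite[Question~5]{Auroux}; see Remark~\ref{limits}.

The difficulty in these theorems is that every torus has to be controlled, after every sequence of Hurwitz moves and earlier surgeries. We get this control from the characteristic numbers. They force the total space to be ruled, and $J$-holomorphic spheres then produce an involution of the fiber which reverses all the vanishing cycles. Applying this to high powers of a given surgery, we show that the surgery either leaves the homology classes of the vanishing cycles unchanged, or descends to a half twist in a braid group on two strands. The second alternative leaves a trace on the vanishing cycles mod $2$, which are merely permuted by Hurwitz moves. It can thus be ruled out once and for all by a finite computation. We then construct examples, with no separating vanishing cycles, to which this computation applies. All of this is done in Section~\ref{Proof}. Theorems~B and~C are proved in Section~\ref{Partial}.

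\section{Background}\label{Background}

We refer to \cite{GS} for Lefschetz pencils and fibrations. The base is always $S^2$, and each singular fiber has one critical point. A genus $g\geq 2$ pencil with $m$ base points is described by a \emph{positive factorization}
\[
W=t_{v_1}\cdots t_{v_r}=t_{\delta_1}\cdots t_{\delta_m}\quad\text{in }\Gamma_g^m ,
\]
where the $\delta_j$ are the boundary curves. We call the vanishing cycles $v_i$ the \emph{letters} of $W$. Blowing up the base points gives a fibration with $m$ disjoint $(-1)$-sections, whose factorization in $\Gamma_g=\Gamma_g^0$ is obtained by capping off the boundary. Conversely, such sections can be blown down. Isomorphism classes of fibrations correspond to factorizations in $\Gamma_g$ up to Hurwitz moves and global conjugations \cite{Kas,Matsumoto}.

Write $W=W'W''$, and let $w'$ be the mapping class given by the word $W'$. If $\phi$ commutes with $w'$, the \emph{partial conjugation} by $\phi$ replaces $W$ with $(\phi W'\phi^{-1})W''$. Nothing is lost by taking $W'$ to be an initial subword, since cyclic permutations are compositions of Hurwitz moves. The total space is cut along the preimage of a circle and reglued, so its signature is unchanged by Novikov additivity. Fibered Luttinger surgeries are the compositions of untwisted partial conjugations by $\phi=t_\alpha^{\pm1}$ \cite{Auroux,B1}. Capping off the boundary takes an untwisted (resp.\ twisted) partial conjugation to one of the same kind, or to the trivial move. It will therefore suffice to distinguish factorizations in $\Gamma_g$.

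We use the following results from symplectic topology.
\begin{enumerate}
\item[(S1)] A Lefschetz fibration $f\colon X\to S^2$ of genus $g\geq2$ is $J$-holomorphic for some $J$ tamed by a symplectic form. A Lefschetz pencil with irreducible fibers is symplectic for a form Poincar\'e dual to the fiber \cite{Gompf1,Gompf2}.
\item[(S2)] If the total space of a relatively minimal genus $g$ fibration is not a blow-up of a rational or ruled surface, then $c_1^2\geq 2-2g$ \cite{Li}.
\item[(S3)] Let $X$ be a blow-up of a ruled surface over $\Sigma_h$, $h\geq1$, let $C$ be the class of the ruling, and let $J$ be any tamed almost complex structure. Each exceptional class is represented by a $J$-holomorphic subvariety. Each point of $X$ lies on a unique subvariety in the class $C$, and the space of these is homeomorphic to $\Sigma_h$. All components of all these subvarieties are rational curves \cite[Theorems~1.1, 1.2 and Sections~2, 3]{Zhang}.
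\item[(S4)] Cohomologous symplectic forms on an $S^2$-bundle over a surface are diffeomorphic \cite{LM}.
\end{enumerate}

From now on $g=2h\geq 4$ and $F$ is a closed genus $g$ surface. We use the same letter for a curve and for its homology class, the latter defined up to sign, and we write $t_c(x)=x+\langle x,c\rangle c$ for the action of a Dehn twist on $H_1(F;\Z)$.

Let $\tau$ be an orientation-preserving involution of $F$ with two fixed points. The quotient map $\pi\colon F\to\Sigma$ is a double cover of a genus $h$ surface, branched at two points $p_1,p_2$. Cutting along a suitable arc from $p_1$ to $p_2$ gives $F=S\cup\tau(S)$, where $S$ has genus $h$ and one boundary component. The \emph{Prym lattice} is
\[
P=\ker(1+\tau_*)=\ker\pi_*=\{x-\tau_*x : x\in H_1(S;\Z)\}\subset H_1(F;\Z).
\]
It is primitive of rank $2h$, and the form $\{x,y\}=\frac12\langle x,y\rangle$ is integral and unimodular on it. Thus for a curve $v$ whose class is in $P$,
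\begin{equation}\label{twist}
t_v(x)=x+2\{x,v\}v,\qquad x\in P.
\end{equation}
Applying a mapping class of $S$ and its conjugate on $\tau(S)$ at the same time, we see that the centralizer of $\tau$ induces every isometry of $P$.

If $\tau$ reverses the isotopy class of a curve $v$, then the geodesic in this class, for a $\tau$-invariant hyperbolic metric, is the preimage of an arc $\beta$ from $p_1$ to $p_2$, and $t_v$ is a lift of the half twist $H_\beta$. By the theorem of Birman and Hilden \cite{BH}, lifts of mapping classes of $(\Sigma,\{p_1,p_2\})$ form a subgroup of $\Gamma_g$ on which descent to $(\Sigma,\{p_1,p_2\})$ is a well-defined homomorphism, with kernel $\langle\tau\rangle$.

Finally, we need annular projections \cite[Section~2]{MM}. Say that two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. If $x$ and $y$ cross $\beta$, let $d_\beta(x,y)$ be the diameter of their projections to the arc complex of the annulus around $\beta$. It is natural under mapping classes and satisfies the triangle inequality. Moreover:
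\begin{enumerate}
\item[(A1)] $d_\beta(t_\beta^nx,y)\to\infty$ as $n\to\infty$, while $\min_n d_\beta(t_\beta^nx,y)\leq c_0$ for a universal constant $c_0$.
\item[(A2)] $d_\beta(x,y)\leq B(i(x,y))$, for a function $B$ independent of $\beta$.
\end{enumerate}
The second property holds because projections are uniformly Lipschitz on the marking graph, and there are finitely many pairs of curves with a given intersection number up to homeomorphism.

\section{Proof of Theorem~A}\label{Proof}

Let $\FF_g$ be the set of factorizations of the identity in $\Gamma_g$ into $r=2g+4$ positive Dehn twists along nonseparating curves, whose total space has signature $-4$. This set is closed under Hurwitz moves, global conjugations and all partial conjugations. Our first ingredient is that every one of its members has a symmetry.

\begin{lemma}\label{structure}
Let $f\colon Y\to S^2$ be the fibration given by $W\in\FF_g$.
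\begin{enumerate}
\item[(a)] $Y$ is a four-fold blow-up of an $S^2$-bundle over $\Sigma_h$, and the fiber meets the class $C$ of the ruling twice. Each of the two $S^2$-bundles is obtained from $Y$ by blowing down four disjoint $(-1)$-sections of $f$.
\item[(b)] There is an orientation-preserving involution $\tau$ of $F$ with two fixed points which reverses the isotopy class of every letter of $W$. The letters span its Prym lattice $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $J$ as in (S1). The Euler characteristic of $Y$ is $4-4g+r=8-4h$, so $c_1^2=4-8h<2-2g$. By (S2), $Y$ is a blow-up of a rational or ruled surface. Hence $b^+=1$, $b^-=5$ and $b_1=2h$, and $Y$ is a four-fold blow-up of a ruled surface over $\Sigma_h$.

Let $E_1,\dots,E_4$ be the exceptional classes of the blow-ups; the classes $C-E_j$ are exceptional as well. Let $A$ be the rational class orthogonal to all $E_j$ with $A^2=0$ and $A\cdot C=1$. The canonical class and the fiber class are
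\[
K=-2A+(2h-2)C+\sum E_j,\qquad [F]=kA+lC-\sum a_jE_j .
\]
The fibers of $f$ are irreducible and not rational, so every rational $J$-curve has positive degree over $S^2$. By (S3) we get $a_j\geq 1$ and $k-a_j\geq1$, so $k\geq2$. Since $[F]^2=0$ we have $2kl=\sum a_j^2$, and the adjunction formula reads
\[
4h-2=k(2h-2)+\sum_{j=1}^4\frac{a_j(k-a_j)}{k}\ \geq\ k(2h-2)+\frac{4(k-1)}{k}\ \geq\ k(2h-2)+2 .
\]
Therefore $k=2$ and all $a_j=1$. The subvarieties in the classes $E_j$ and $C-E_j$ have degree one, so they are sections. By positivity of intersections, $E_1,E_2,E_3$ together with either $E_4$ or $C-E_4$ are four disjoint sections. The two choices differ by an elementary transformation, and give the two bundles. This proves (a).

Let $\Sigma\cong\Sigma_h$ be the space of subvarieties in the class $C$, and let $\pi\colon Y\to\Sigma$ send a point to the subvariety through it. By Gromov compactness and the uniqueness in (S3), $\pi$ is continuous. Each subvariety meets a regular fiber $F_t$ in two points, counted with positive multiplicities. Let $\tau_t$ exchange these two points. Local intersection numbers are preserved under limits, so $\tau_t(x)$ is continuous in $t$ and $x$. The map $F_t/\tau_t\to\Sigma$ is a continuous bijection, hence a homeomorphism. So $\tau_t$ is a nontrivial involution whose quotient is a closed orientable surface of genus $h$. It preserves the orientation, and has two fixed points by the Riemann--Hurwitz formula.

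The $\tau_t$ form an automorphism of the surface bundle over the regular values. Hence the involution $\tau$ of the reference fiber commutes with the monodromy, and it preserves each $v_i$. As $v_i$ is null-homotopic in $Y$, we have $\pi_*v_i=0$. So the nonzero class $v_i$ lies in $P$, and $\tau$ reverses $v_i$. Since $f$ has a section, the quotient of $H_1(F;\Z)$ by the letters is $H_1(Y;\Z)\cong\Z^{2h}$. The letters thus span a primitive sublattice of rank $2h$ inside $P$, which must be $P$.
\end{proof}

In particular $P$ is determined by $W$. To compare $\tau$ with a surgery curve we use the next observation.

\begin{lemma}\label{annulus}
Let $a$ and $b$ be curves crossing $\alpha$. For all large $n$, any mapping class which preserves both $t_\alpha^n(a)$ and $b$ preserves $\alpha$.
\end{lemma}

\begin{proof}
Put $a_n=t_\alpha^n(a)$, so that $D_n=d_\alpha(a_n,b)\to\infty$. Suppose that a mapping class preserves $a_n$ and $b$, and takes $\alpha$ to $\beta\neq\alpha$. Then
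\[
i(\beta,a_n)=i(\alpha,a),\qquad i(\beta,b)=i(\alpha,b),\qquad d_\beta(a_n,b)=D_n .
\]
If $\beta$ crosses $\alpha$, then
\[
D_n\leq d_\alpha(a_n,\beta)+d_\alpha(\beta,b)\leq B(i(\alpha,a))+B(i(\alpha,b)).
\]
If not, then $t_\alpha$ fixes $\beta$, so $a$ crosses $\beta$. Choose a curve $z$ which crosses $\beta$ and misses $\alpha$. After twisting $z$ along $\beta$ we may assume $d_\beta(a,z)\leq c_0$. Applying $t_\alpha^n$ gives $d_\beta(a_n,z)\leq c_0$, and so $D_n\leq 2c_0+B(i(a,b))$. Both bounds fail for large $n$.
\end{proof}

Now let $W=W'W''\in\FF_g$, and let $\alpha$ be an unoriented curve preserved by $w'$. We call $\alpha$ \emph{active} if it has nonzero algebraic intersection with some letter of $W'$ and with some letter of $W''$.

\begin{lemma}\label{active}
If $\alpha$ is active, then the involution in Lemma~\ref{structure}(b) can be chosen to reverse $\alpha$. In particular $\alpha\in P$.
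\end{lemma}

\begin{proof}
Let $a$ and $b$ be letters of $W'$ and $W''$ which pair nontrivially with $\alpha$. For every $n$ the factorization $(t_\alpha^nW't_\alpha^{-n})W''$ is in $\FF_g$. Its involution $\tau_n$ preserves $t_\alpha^n(a)$ and $b$. Fix $n$ so large that $\tau_n$ preserves $\alpha$, by Lemma~\ref{annulus}. Then $\tau_n$ commutes with $t_\alpha$, so it reverses all the letters of $W$. Its Prym lattice contains $P$, and so equals $P$. Finally $\langle\tau_n\alpha,b\rangle=-\langle\alpha,b\rangle\neq0$, so $\tau_n$ reverses $\alpha$.
\end{proof}

Write $\bar P=P/2P$, with the nondegenerate form induced by $\{\cdot,\cdot\}$, and write $\bar v$ for the reduction of $v\in P$. The key point is that an active torus can be detected mod $2$.

\begin{lemma}\label{key}
Suppose that $\alpha$ is active and that $w'$ preserves its orientation. Let $I$ be the set of indices of the letters of $W'$. Then:
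\begin{enumerate}
\item[(a)] neither $\{\bar v_i\}_{i\in I}$ nor $\{\bar v_i\}_{i\notin I}$ spans $\bar P$;
\item[(b)] $\sum_{i\in I}\bar v_i\otimes\bar v_i=|I|\,\bar\alpha\otimes\bar\alpha$ in $\bar P\otimes\bar P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Y=Y'\cup Y''$ according to the two subwords. The curve $\alpha$ sweeps out a torus $L$ in the common boundary $M$, and $[L]^2=[L]\cdot[F]=0$. Since $b^+(Y)=1$, the class $[L]$ is a rational multiple of $[F]$. Suppose that the letters of $W''$ span $\bar P$. Then they span $P\otimes\Q$, so any letter $v$ of $W'$, viewed in a fiber of $M$, bounds rational chains in both $Y'$ and $Y''$. Their difference is a cycle $Z$ with $Z\cdot[F]=0$ and $Z\cdot[L]=\pm\langle v,\alpha\rangle$. Hence $\langle v,\alpha\rangle=0$ for all such $v$, and $\alpha$ is not active. The same argument applies with $W'$ and $W''$ exchanged.

(b) Take $\tau$ as in Lemma~\ref{active}, so that $v_i$ and $\alpha$ are the preimages of arcs $\beta_i$ and $\beta$ in $\Sigma$. Then $w'$ is a lift of the two-strand braid $b=\prod_{i\in I}H_{\beta_i}$. By the Birman--Hilden theorem $b$ commutes with $H_\beta$. So it commutes with $H_\beta^2$, which is the Dehn twist along the boundary of a disk neighborhood $N$ of $\beta$. Hence $b$ preserves $N$ up to isotopy, and
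\[
b=b_0H_\beta^{\,j},
\]
where $b_0$ is a diffeomorphism which is the identity on $N$ and is isotopic to the identity on the unmarked surface $\Sigma$. Let $\lambda$ be the loop traced by a point of $N$ under such an isotopy.

We compare the strands in the two expressions for $b$. The sum of the two strands of a half twist is null-homologous, so $2[\lambda]=0$, and $[\lambda]=0$ in $H_1(\Sigma;\Z)$. A single strand of $b$ runs once along each $\beta_i$. Thus $\sum_{i\in I}[\beta_i]=j[\beta]$ in $H_1(\Sigma,\{p_1,p_2\};\Z_2)$, and taking boundaries shows $j\equiv|I|$ mod $2$. Taking preimages in $F$, and using that $\bar P$ injects into $H_1(F;\Z_2)$, we get
\begin{equation}\label{linear}
\sum_{i\in I}\bar v_i=|I|\,\bar\alpha .
\end{equation}

Next we compute the action of $w'$ on $P\cap\alpha^\perp$. Remove the annulus $\pi^{-1}(N)$ from $F$ and cap off with two disks $N_1,N_2$. This gives an unbranched double cover $\widehat F\to\Sigma$. Lift the isotopy to $\widehat F$, starting at the identity. Since $[\lambda]=0$, the loop $\lambda$ lifts to two loops $\lambda_1,\lambda_2$ with $[\lambda_1]+[\lambda_2]=0$. So the end of the lifted isotopy is the identity on $N_1\cup N_2$. It therefore defines a lift $\tilde b_0$ of $b_0$ to $F$ which is the identity on $\pi^{-1}(N)$. The classes $w'$ and $\tilde b_0t_\alpha^j$ both lift $b$, and both preserve the orientation of $\alpha$, whereas $\tau$ reverses it. So $w'=\tilde b_0t_\alpha^j$.

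Let $x\in P\cap\alpha^\perp$, and represent it by a cycle missing the annulus. The trace of this cycle under the lifted isotopy is a $2$-chain in $\widehat F$ whose multiplicities over $N_1$ and $N_2$ are, up to a common sign, $x\cdot\lambda_1$ and $x\cdot\lambda_2=-x\cdot\lambda_1$. The two boundary circles represent $\alpha$ and $-\alpha$ in $F$. Therefore
\[
w'(x)=\tilde b_0(x)=x\pm2\,(x\cdot\lambda_1)\,\alpha .
\]
Pushing $\lambda_1$ off the disks gives a class $u\in H_1(F;\Z)$ with $\pi_*u=[\lambda]=0$. So $u\in P$, and $x\cdot\lambda_1=2\{x,u\}$ is even. We conclude that $w'(x)\equiv x$ mod $4P$.

On the other hand, $w'(x)\equiv x+2\sum_{i\in I}\{x,v_i\}v_i$ mod $4P$ by \eqref{twist}. As $\alpha$ is primitive and $P$ is unimodular, $P\cap\alpha^\perp$ maps onto the hyperplane $\bar\alpha^\perp\subset\bar P$. So the symmetric tensor $\sum_{i\in I}\bar v_i\otimes\bar v_i$ has zero contraction with every vector of $\bar\alpha^\perp$. It thus equals $c\,\bar\alpha\otimes\bar\alpha$ for some $c\in\Z_2$. Evaluating on $\xi\otimes\xi$ for all linear functionals $\xi$ gives $\sum_{i\in I}\bar v_i=c\,\bar\alpha$, and $c=|I|$ by \eqref{linear}.
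\end{proof}

We can now define our invariants. The \emph{mod $2$ data} of $W\in\FF_g$ is the unordered list $\bar v_1,\dots,\bar v_r\in\bar P$, up to isometry. We say that $W$ is \emph{rigid} if there is no pair of a subset $I$ and a nonzero vector $\bar\alpha\in\bar P$ satisfying (a) and (b) of Lemma~\ref{key}. This depends only on the mod $2$ data. Say that $W$ \emph{splits mod $n$} if its letters can be divided into two nonempty parts so that $n$ divides $\{v_i,v_j\}$ whenever $v_i$ and $v_j$ are in different parts. Put
\[
\nu(W)=\sup\{n\geq1 : W\text{ splits mod }n\}.
\]

\begin{lemma}\label{invariance}
The mod $2$ data is invariant under Hurwitz moves, global conjugations and all partial conjugations by Dehn twists. If $W$ is rigid, then $\nu(W)$ is invariant under all sequences of Hurwitz moves, global conjugations and untwisted partial conjugations by Dehn twists.
\end{lemma}

\begin{proof}
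Global conjugations are isometries. By \eqref{twist}, a Hurwitz move reorders the letters and replaces some $v_i$ with $v_i\pm2\{v_i,v_j\}v_j$. This preserves the mod $2$ data. It also preserves any splitting mod $n$: if $v_i$ and $v_j$ are in different parts then $v_i$ is unchanged mod $nP$, and otherwise it stays orthogonal mod $n$ to the other part.

Consider a partial conjugation by $t_\alpha^{\pm1}$. If $\alpha$ is algebraically orthogonal to the letters of $W'$, no homology class changes. If it is orthogonal to the letters of $W''$, the new classes are the images of the old ones under the single isometry $t_\alpha^{\pm1}$. So if $\alpha$ is not active, both invariants are preserved. If $\alpha$ is active, then $\alpha\in P$ by Lemma~\ref{active}. By \eqref{twist}, the new letters lie in $P$ and agree with the old ones mod $2P$. They span $P$, as their span is primitive of rank $2h$. This proves the first claim.

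In particular rigidity persists along any sequence of moves. By Lemma~\ref{key}, no untwisted move in a sequence starting at a rigid $W$ is active, and the second claim follows.
\end{proof}

It remains to produce examples. Like the Matsumoto--Cadavid--Korkmaz relation, they come from a factorization of $\tau$, but we need one with no separating curves. It is supplied by a bidouble cover. (Similar covers of products are familiar from the study of slopes of fibered surfaces \cite{BZ,CS}.)

\begin{lemma}\label{half}
Let $h=h_1+h_2$ with $h_1,h_2\geq1$. There is an involution $\tau$ of $F$ with two fixed points, and a factorization $U$ of $\tau$ into $2h+2$ positive Dehn twists along nonseparating curves $u_i\in P$, with the following properties.
\begin{enumerate}
\item[(a)] The indices are divided into two sets $T_1,T_2$ with $|T_k|=2h_k+1$. For $i\neq j$, we have $\{u_i,u_j\}=\pm1$ if $i$ and $j$ are in the same set, and $\{u_i,u_j\}=0$ otherwise.
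\item[(b)] $UU$ lies in $\FF_g$, and is the monodromy of a holomorphic fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Take polynomials $q_1(z),q_2(z)$ of degrees $2h_1+1$ and $2h_2+1$ such that $q_1q_2$ has distinct nonzero roots $z_i$, and let $T_k$ index the roots of $q_k$. Let $\Sigma$ be the genus $h$ curve $\xi^2=q_1(z)q_2(z)$. For $t\in\C\setminus\{z_i\}$, let $F_t$ be the smooth projective curve with equations
\[
y_1^2=(z-t)\,q_1(z),\qquad y_2^2=(z-t)\,q_2(z).
\]
It has commuting involutions $\tau(y_1,y_2)=(-y_1,-y_2)$ and $\iota(y_1,y_2)=(-y_1,y_2)$. The quotient by $\tau$ is $\Sigma$, via $\xi=y_1y_2/(z-t)$. The divisor of $(z-t)q_2(z)$ on $\Sigma$ is even except at the two points where $z=t$. So $\tau$ has two fixed points, and $F_t$ has genus $2h$.

The curves $F_t$ are the regular fibers of a double cover of $\Sigma\times\C$ branched along the graph $\{t=z\}$. Near the point of $\Sigma$ over $z_i$ we have $z=z_i+\zeta^2$, and this cover has the local equation $t-z_i=\zeta^2-y^2$. So it is a Lefschetz fibration over $\C$, with one node over each $z_i$. For large $|t|$, the substitution $y_2=\sqrt t\,y$ turns the family into the double covers $y^2=(z/t-1)q_2(z)$ of $\Sigma$, which extend smoothly over $t=\infty$. As $\sqrt t$ changes sign around a large circle, the total monodromy is $\tau$. Let $U$ be the resulting factorization.

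Choose the vanishing paths $\gamma_i$ from the base point $t_0$ to $z_i$ to have distinct directions at $t_0$. The vanishing cycle $u_i\subset F_{t_0}$ is the full preimage of $\gamma_i$ under $z$. The group $\langle\tau,\iota\rangle$ acts on this circle with quotient $\gamma_i$. The two reflections are $\tau$ and $\iota$ if $i\in T_1$, and they are $\tau$ and $\iota\tau$ if $i\in T_2$. So $u_i\in P$, and $\iota$ reverses $u_i$ for $i\in T_1$ and preserves its orientation for $i\in T_2$. Any two of the curves meet transversally at the two points over $t_0$, and nowhere else. These points are exchanged by $\iota$. Hence the two intersections have the same sign exactly when the indices are in the same set. This proves (a), and shows that each $u_i$ is nonseparating.

The base change $t=s^2$ gives a holomorphic fibration over $\mathbb{CP}^1$ with monodromy $UU$. Its total space is a double cover of $\Sigma\times\mathbb{CP}^1$ branched along the smooth curve $D=\{z=s^2\}$. Since $D^2=8$, its signature is $-D^2/2=-4$.
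\end{proof}

The mod $2$ Gram matrix of $\{\bar u_i\}_{i\in T_k}$ has odd size $2h_k+1$, with zeros on the diagonal and ones elsewhere, so its rank is $2h_k$. It follows that the $\bar u_i$ span $\bar P$, and that their linear relations are generated by $\sum_{i\in T_k}\bar u_i=0$ for $k=1,2$.

Label the curves, regardless of their order in $U$, so that $1\in T_1$ and $2\in T_2$. Orient them and put $e=u_1+u_2$. Then
\[
\{u_1,e\}=\{u_2,e\}=0,\qquad \{u_i,e\}=\pm1\quad\text{for }i\geq3 .
\]
So $e$ is primitive, and $e=c-\tau_*c$ for a simple closed curve $c\subset S$. The mapping class $\phi=t_ct_{\tau(c)}$ commutes with $\tau$ and acts on $P$ by $x\mapsto x+\{x,e\}e$. Define
\[
W_n=U\cdot\phi^nU\phi^{-n}.
\]
This is a partial conjugate of $UU$, so it lies in $\FF_g$. The classes of its letters are the $u_i$ and the $\phi^nu_i=u_i+n\{u_i,e\}e$.

\begin{lemma}\label{nu}
$\nu(W_n)=n$ for all $n\geq1$.
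\end{lemma}

\begin{proof}
Divide the letters $u_i$ and $\phi^nu_i$ according to whether $i\in T_1$ or $i\in T_2$. The only nonzero pairings between the two parts are $\{u_i,\phi^nu_j\}=\pm n$, for $i,j\geq3$ in different sets. So this division is a splitting mod $n'$ exactly when $n'$ divides $n$. No other division is a splitting mod any $n'\geq2$. Indeed, by Lemma~\ref{half}(a) the letters $u_i$ with $i\in T_k$ must all be in one part, and so must the letters $\phi^nu_i$ with $i\in T_k$. These two parts coincide, because $u_k=\phi^nu_k$ pairs to $\pm1$ with members of both collections.
\end{proof}

\begin{lemma}\label{rigid}
$W_n$ is rigid for every odd $n$.
\end{lemma}

\begin{proof}
The vectors $x_i=\bar u_i$ with $i\geq3$ form a basis of $\bar P$. In this basis $\bar u_k$ is the sum of the $2h_k$ vectors $x_i$ with $i\in T_k$, and $\bar e=\sum_{i\geq3} x_i$. The mod $2$ data of $W_n$ consists of two copies of each of $\bar u_1$ and $\bar u_2=\bar u_1+\bar e$, and one copy of each element of
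\[
Z=\{x_i,\ x_i+\bar e : i\geq3\}.
\]
In $\bar P/\langle\bar e\rangle$, which has dimension $2h-1$, the images of $\bar u_1$ and the $x_i$ are $2h+1$ distinct nonzero vectors which span.

Suppose that $I$ and $\bar\alpha\neq0$ satisfy Lemma~\ref{key}(b). Take the list $(\bar v_i)_{i\in I}$, append $\bar\alpha$ if $|I|$ is odd, and let $R$ be the set of vectors which occur an odd number of times. Then $|R|$ is even and $\sum_{v\in R}v\otimes v=0$. We claim that $R=\emptyset$ or $R=Z$.

Let $R'$ be the set of nonzero vectors of $\bar P/\langle\bar e\rangle$ with exactly one preimage in $R$, and let $d$ be the dimension of its span. Again $\sum_{v\in R'}v\otimes v=0$. This says that the matrix with columns $R'$ has a self-orthogonal row space, so $2d\leq|R'|$. Also, $R'$ lies in a spanning set of at most $2h+2$ vectors, so $|R'|\leq d+3$. Hence $|R'|\leq6$.

Suppose $R'\neq\emptyset$, and add $0$ to it if necessary to make its size even. We get a set of $2$, $4$ or $6$ points over which every polynomial of degree at most two sums to zero. Some affine function is equal to $1$ on at least one and at most half of these points. If it is $1$ on two or three of them, a second affine function is $1$ on exactly one of those. The first function, or the product of the two, then sums to $1$, a contradiction. So $R'=\emptyset$.

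Thus $R\setminus\{\bar e\}$ is a union of cosets of $\langle\bar e\rangle$, and $\bar e\notin R$ as $|R|$ is even. Each of these cosets contains a vector other than $\bar\alpha$. So $R=G\sqcup(G+\bar e)$ for a subset $G$ of $\{\bar u_1\}\cup\{x_i\}$. With $y=\sum_{v\in G}v$, we have
\[
0=\sum_{v\in R}v\otimes v=y\otimes\bar e+\bar e\otimes y+|G|\,\bar e\otimes\bar e .
\]
Evaluating on $\xi\otimes\xi$ with $\xi(\bar e)=1$ shows that $|G|$ is even, and then $y\in\{0,\bar e\}$. If $\bar u_1\in G$, the remaining elements of $G$ add up to $\bar u_1$ or $\bar u_2$. Their number is then $2h_1$ or $2h_2$, and $|G|$ is odd. So $\bar u_1\notin G$, and $G$ is empty or is the whole basis. This proves the claim.

Consequently, either $I$ or its complement accounts for all but at most one of the elements of $Z$. Any such subset of $Z$ spans $\bar P$, so Lemma~\ref{key}(a) fails.
\end{proof}

By Lemmas~\ref{invariance}, \ref{nu} and~\ref{rigid}, the factorizations $W_1,W_3,W_5,\dots$ are pairwise inequivalent under Hurwitz moves, global conjugations and untwisted partial conjugations by Dehn twists.

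By Lemma~\ref{structure}(a), each $W\in\FF_g$ gives a pencil with four base points on the prescribed bundle $X$. Identify its total space with $X$ so as to match the orientations and the classes $C$. The conditions $[F]\cdot C=2$ and $[F]^2=4$ force $[F]=2A+C$, independently of $W$. By (S1) the pencil is symplectic for a form Poincar\'e dual to this class. By (S4), after composing with a diffeomorphism, we may take this to be one fixed form $\omega$. An isomorphism or a fibered Luttinger surgery between pencils induces one between the blown-up fibrations. So the pencils given by $W_1,W_3,W_5,\dots$ are pairwise inequivalent, which completes the proof of Theorem~A. \qed

\begin{remark}
The fibrations above have $2g+4$ singular fibers, which is the smallest number possible when $b^+=1$ and $g\geq6$ is even \cite{Stipsicz}. The question in \cite[Remark~3.5]{B1} also concerns the odd genus fibrations on $\Sigma_{(g-1)/2}\times S^2\#8\CPb$. For these the involution has four fixed points, and Hurwitz moves no longer act by permutations mod $2$. Our argument does not apply to them.
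\end{remark}

\section{Partial conjugations and Klein bottles}\label{Partial}

\begin{proof}[Proof of Theorem~B]
Fix one of the two bundles $X$. For each odd $n\geq 1$, choose $m$ of the four sections of $W_n$ whose blow-down gives $X$. They determine a lift of $W_n$ to a factorization of the boundary multitwist in $\Gamma_g^m$, along nonseparating curves, with total space $X\#(4-m)\CPb$. A sequence of moves between two of these lifts would descend to $\Gamma_g$, where we have shown that there is none.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Every $W\in\FF_g$ gives a symplectic pencil on $(X,\omega)$ with the required properties. By Lemma~\ref{invariance}, it suffices to count mod $2$ data.

Join two letters by an edge if their pairing in $\bar P$ is nonzero. For the holomorphic fibration $UU$ of Lemma~\ref{half}, this graph has two components, of sizes $4h_1+2$ and $4h_2+2$. The $\lfloor h/2\rfloor$ choices of $\{h_1,h_2\}$ therefore give different classes. The corresponding pencils are holomorphic, since we may take $J$ in Lemma~\ref{structure} to be the complex structure. The graph of $W_1$ is connected by Lemma~\ref{nu}, which gives one more class.

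For the second bound, fix $U$. Each isometry $\theta$ of $\bar P$ lifts to an isometry of $P$, and so is induced by a mapping class $\psi$ commuting with $\tau$. The factorization $U\cdot\psi U\psi^{-1}\in\FF_g$ has mod $2$ letters $\bar u_i$ followed by $\theta\bar u_i$. Since the $\bar u_i$ span $\bar P$, these ordered lists are pairwise non-isometric for distinct $\theta$. An unordered list has at most $(2g+4)!$ orderings, and
\[
|\mathrm{Sp}(2h,\Z_2)|=2^{h^2}\prod_{i=1}^h(4^i-1)>2^{2h^2}=2^{g^2/2}.\qedhere
\]
\end{proof}

\begin{remark}
Twisted partial conjugations are strictly stronger than untwisted ones, by an infinite factor. The centralizer of $\tau$ acts transitively on the primitive vectors of $P$, so there is a curve $\alpha$ in the class $e$ which is reversed by $\tau$. The factorizations
\[
U\cdot t_\alpha^k\phi\,U\,\phi^{-1}t_\alpha^{-k},\qquad k\geq0,
\]
in $\Gamma_g$ are related to each other by twisted partial conjugations along $\alpha$. By \eqref{twist} their letters have the same homology classes as those of $W_{2k+1}$. Hence no two of them are related by untwisted moves.
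\end{remark}

\begin{remark}\label{limits}
By construction, the $W_n$ are related in $\Gamma_g$ by partial conjugations by powers of $\phi=t_ct_{\tau(c)}$. The curves $c$ and $\tau(c)$ sweep out a single torus which meets each fiber over the loop in two circles. So it is essential in Theorem~A that the surgery torus is swept out by one curve returning to itself, as in \cite{Auroux,B1}. Likewise, for a fixed $U$, the factorizations counted in the second bound of Theorem~C differ by a single general partial conjugation. Thus fibered Luttinger surgeries, along tori and Klein bottles together, do not generate all partial conjugations, even on a fixed manifold with a fixed fiber class. Whether arbitrary partial conjugations relate all factorizations into nonseparating twists with the same Euler characteristic and signature \cite[Question~5]{Auroux} is not decided by our results. Neither is the question of \cite{LS} whether one $4$-manifold can carry infinitely many classes under these more general moves.
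\end{remark}

\end{document}
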